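\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wh}[1]{\widehat{#1}}

\title[A Short Proof of the Spectrality of Random Convolutions]
{A Short Proof of the Spectrality of Random Convolutions Generated by
Finitely Many Hadamard Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider Hadamard triples $(N_j,B_j,L_j)$, $1\le j\le m$, in $\mathbb{R}$ with
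$\gcd(B_j-B_j)=1$. Li, Miao and Wang proved that all the random convolutions
$\mu_{\omega,\{n_k\}}$ built from them are spectral measures. We give a short
self-contained proof, which also provides a formula for a spectrum: it consists
of the finite digit expansions in the negative bases $-|N_{\omega_k}|^{n_k}$.
We verify this by showing that a random digit expansion terminates almost
surely. No use is made of equi-positivity, integral periodic zero sets or weak
compactness of families of measures.
\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R$ is a \emph{spectral measure}, with
\emph{spectrum} $\Lambda\subseteq\R$, when the functions
$e_\lambda(x)=e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, are an orthonormal
basis of $L^2(\mu)$. The notion grew out of Fuglede's work \cite{Fuglede} on
domains and tilings. Singular continuous examples were discovered by Jorgensen
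and Pedersen \cite{JP}, and many later examples come from the following
construction.

Let $N$ be an integer with $|N|\ge2$, and let $B,L\subseteq\Z$ be finite sets
with $\#B=\#L\ge2$. Then $(N,B,L)$ is a \emph{Hadamard triple} if
\[
 \Big[(\#B)^{-1/2}e^{-2\pi i b\ell/N}\Big]_{b\in B,\,\ell\in L}
\]
is a unitary matrix. Denote by $\delta_S$ the uniform probability measure on a
finite set $S$. Throughout, $(N_j,B_j,L_j)$, $1\le j\le m$, are Hadamard triples
and $\Omega=\{1,\dots,m\}^{\N}$. A word $\omega\in\Omega$ and a sequence
$\{n_k\}$ of positive integers determine the \emph{random convolution}
\begin{equation}\label{eq:mu}
 \mu_{\omega,\{n_k\}}
 =\delta_{N_{\omega_1}^{-n_1}B_{\omega_1}}
 *\delta_{N_{\omega_1}^{-n_1}N_{\omega_2}^{-n_2}B_{\omega_2}}*\cdots .
\end{equation}
It is the law of a uniformly convergent series of bounded independent random
variables, so its support is compact.

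The self-similar case ($m=1$, $n_k\equiv1$) was settled by {\L}aba and Wang
\cite{LW}, and in higher dimensions by Dutkay, Haussermann and Lai \cite{DHL}.
For several triples, Strichartz \cite{Strichartz} and Dutkay and Lai \cite{DL}
obtained spectrality under additional hypotheses. Li, Miao and Wang
\cite[Theorem 1.1]{LMW1} then proved that every measure \eqref{eq:mu} is spectral
as soon as $\gcd(B_j-B_j)=1$ for all $j$. As they report, a version of this
theorem was found independently by Lu, Dong and Zhang \cite{LDZ}.

The proof in \cite{LMW1} has four stages. First, the measures with $n_k\equiv1$
are shown to have empty integral periodic zero sets. Second, they are shown to
form a weakly closed family. Third, compactness converts these facts into
equi-positivity, a uniform lower bound for Fourier transforms at suitable integer
translates \cite{AFL,DHL}. Fourth, a spectrum is built by induction along a
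sparse sequence of scales, with the new frequencies corrected by those integers.
The sequel \cite{LMW2} shortens the middle stages by working with a single weak
limit, and keeps the other two. Recent work on these measures \cite{MZ,WY} also
rests on lower bounds of equi-positive type. This suggests the following
question.

\begin{question}
Can one write down a spectrum of $\mu_{\omega,\{n_k\}}$ in advance, and check it
directly?
\end{question}

One can, by making every base negative. Fix $\ell_j\in L_j$, and let $D_j$ be the
set of fractional parts of the numbers $(\ell-\ell_j)/N_j$, $\ell\in L_j$. Thus
\begin{equation}\label{eq:D}
 0\in D_j\subseteq\Big\{0,\frac1{|N_j|},\dots,1-\frac1{|N_j|}\Big\}.
\end{equation}
Put
\[
 R_k=-|N_{\omega_k}|^{n_k},\qquad P_0=1,\qquad P_k=R_1R_2\cdots R_k,
\]
and define the set of integers
\begin{equation}\label{eq:Lambda}
 \Lambda_{\omega,\{n_k\}}=\bigcup_{k=1}^\infty
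 \big(P_1D_{\omega_1}+P_2D_{\omega_2}+\cdots+P_kD_{\omega_k}\big).
\end{equation}

\begin{theorem}\label{thm:main}
Assume that $\gcd(B_j-B_j)=1$ for each $j$. Then, for every $\omega\in\Omega$ and
every sequence $\{n_k\}$ of positive integers, $\mu_{\omega,\{n_k\}}$ is a
spectral measure, and $\Lambda_{\omega,\{n_k\}}$ is a spectrum of it.
\end{theorem}

The idea is as follows. The sum $\sum_{\lambda}|\wh\mu(\xi+\lambda)|^2$, which has
to equal $1$, is the probability that a certain random walk uses only finitely
many nonzero digits. By L\'evy's zero--one law, almost every path that fails to do
so approaches a fixed finite set of non-integers. Only countably many paths can
behave in this way, and the gcd condition gives each of them probability zero.

\begin{remark}
(i) The random walk is a known device. It appears in the work of Conze and Raugi
\cite{CR} on transfer operators. Gundy \cite{Gundy} combined it with martingale
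convergence to study scaling functions, and Dutkay and Jorgensen \cite{DJ1,DJ2}
used it to find spectra of self-affine measures. Proposition \ref{prop:walk}
adapts their method to varying triples.

(ii) Choosing representatives of $L$ so as to keep the dual dynamics away from
nonzero integers goes back to \cite{LW}, and spectra with signed digits occur in
\cite{FHW}. Lemma \ref{lem:tail} is a quantitative relative of
\cite[Lemma 4.1]{LMW1}. Counting orbits inside a finite set of zeros is an idea
from \cite[Theorem 5.4]{DHL} and \cite[Proposition 4.2]{LMW1}. The contribution of
this note is that, with negative bases and one common minorant for all the tails
of $|\wh\mu|^2$, such a count proves completeness directly.
\end{remark}

Changing only the last step of the proof gives a little more.

\begin{theorem}\label{thm:weak}
Let $\omega\in\Omega$ satisfy
$\gcd\big(\bigcup_{k\ge p}(B_{\omega_k}-B_{\omega_k})\big)=1$ for all $p\ge1$.
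Then $\Lambda_{\omega,\{n_k\}}$ is a spectrum of $\mu_{\omega,\{n_k\}}$ for every
$\{n_k\}$.
\end{theorem}

\begin{corollary}\label{cor:recurrent}
For arbitrary Hadamard triples $(N_j,B_j,L_j)$, $1\le j\le m$, the measure
$\mu_{\omega,\{n_k\}}$ is spectral whenever each symbol that occurs in $\omega$
occurs infinitely often.
\end{corollary}

The hypothesis of Theorem \ref{thm:weak} is taken from \cite{LMW2}, where it is
shown to make the integral periodic zero set empty. Corollary \ref{cor:recurrent}
contains the theorem of \cite{LMW2} that $\mu_{\omega,\{n_k\}}$ is spectral for
almost every $\omega$ with respect to any Bernoulli measure.

The reason for the negative signs is already visible in the simplest case.

\begin{example}
Take $m=1$, $N_1=2$, $B_1=L_1=\{0,1\}$ and $n_k\equiv1$. Then \eqref{eq:mu} is
Lebesgue measure on $[0,1]$. Finite expansions in base $2$ give only the
nonnegative integers, which are not a spectrum. Finite expansions in base $-2$
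give all integers, and \eqref{eq:Lambda} is $\Z$.
\end{example}

Section \ref{sec:pre} collects standard facts. Section \ref{sec:walk} treats the
digit expansions and the random walk. Theorem \ref{thm:main} and its two
supplements are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

We write $\wh\mu(\xi)=\int e^{-2\pi i\xi x}\,\mathrm{d}\mu(x)$. We need the
following half of the criterion of Jorgensen and Pedersen \cite{JP}.

\begin{theorem}\label{thm:JP}
Let $\mu$ be a compactly supported Borel probability measure on $\R$. A countable
set $\Lambda\subseteq\R$ is a spectrum of $\mu$ provided that
\[
 Q(\xi):=\sum_{\lambda\in\Lambda}|\wh\mu(\xi+\lambda)|^2=1
 \qquad\text{for all }\xi\in\R.
\]
\end{theorem}

\begin{proof}
Since $\wh\mu(0)=1$, taking $\xi\in-\Lambda$ shows that the $e_\lambda$ are
orthonormal. Then $Q(\xi)=1$ is equality in Bessel's inequality for $e_{-\xi}$, so
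their closed span contains every exponential. By the Stone--Weierstrass theorem it
is all of $L^2(\mu)$.
\end{proof}

We also use L\'evy's zero--one law \cite[Section 14.2]{Williams}, in the following
form.

\begin{theorem}\label{thm:Levy}
Let $\PP$ be a Borel probability measure on a countable product $\Sigma$ of finite
sets, and let $A\subseteq\Sigma$ be a Borel set. Write $[d]_k$ for the cylinder of
sequences that agree with $d$ in the first $k$ places. Then, for $\PP$-almost every
$d\notin A$, all $\PP([d]_k)$ are positive and
$\PP(A\cap[d]_k)/\PP([d]_k)\to0$ as $k\to\infty$.
\end{theorem}

Finally, set
\[
 W_j(x)=|\wh{\delta}_{B_j}(x)|^2
 =\frac1{(\#B_j)^2}\sum_{b,b'\in B_j}\cos 2\pi(b-b')x .
\]
This function is even and $1$-periodic, with values in $[0,1]$.

\begin{lemma}\label{lem:W}
There is a positive integer $K$ such that, for all $j$ and all $x\in\R$,

\noindent{\rm(i)} $W_j(x)=1$ if and only if $(B_j-B_j)x\subseteq\Z$;

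\noindent{\rm(ii)} $W_j(x)\ge1-Kx^2/2$;

\noindent{\rm(iii)} $\sum_{t\in D_j}W_j(x+t)=1$.
\end{lemma}

\begin{proof}
The cosine formula gives (i), and also (ii) because $\cos y\ge1-y^2/2$.
Multiplying the unit row vector $(\#B_j)^{-1/2}(e^{-2\pi ibx})_{b\in B_j}$ by the
unitary matrix of the triple gives $\sum_{\ell\in L_j}W_j(x+\ell/N_j)=1$. The
columns of that matrix are distinct, so the numbers $\ell/N_j$ are distinct modulo
$1$. Replacing $x$ by $x-\ell_j/N_j$ yields (iii).
\end{proof}

\section{Digit expansions and the random walk}\label{sec:walk}

Fix $\omega$ and $\{n_k\}$, and abbreviate \eqref{eq:mu} and \eqref{eq:Lambda} to
$\mu$ and $\Lambda$. No gcd condition is needed in this section. Since each $W_j$
is even, the signs of the bases do not affect $|\wh\mu|$, and
\begin{equation}\label{eq:product}
 |\wh\mu(x)|^2=\prod_{k=1}^\infty W_{\omega_k}(x/P_k).
\end{equation}

\subsection{Expansions and tails}
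Let $\Sigma=\prod_{k\ge1}D_{\omega_k}$ and $N=\max_j|N_j|$. For
$d=(d_k)\in\Sigma$ put $\lambda_0=0$ and
\[
 \lambda_k=\lambda_k(d)=P_1d_1+\cdots+P_kd_k .
\]

\begin{lemma}\label{lem:digits}
For every $d\in\Sigma$ and $k\ge0$,

\noindent{\rm(i)} $\lambda_r-\lambda_k\in P_k\Z$ for all $r\ge k$;

\noindent{\rm(ii)} the number $\lambda_k$ determines $d_1,\dots,d_k$;

\noindent{\rm(iii)} $-\frac12\le\lambda_k/P_k\le1-\frac1{2N}$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, $R_rd_r\in\Z$. Hence $P_rd_r\in P_{r-1}\Z$, which gives (i). By
(i), for $1\le r\le k$ the digit $d_r$ is the fractional part of
$(\lambda_k-\lambda_{r-1})/P_r$. This recovers the digits one after another and
gives (ii).

We prove (iii) by induction, the case $k=0$ being trivial. Let
$y=\lambda_{k-1}/P_{k-1}\in[-\frac12,1]$ and $M=|N_{\omega_k}|$. Since
$R_k\le-M\le-2$, we have $-\frac12\le y/R_k\le\frac1{2M}$. Also
$0\le d_k\le1-\frac1M$. So $\lambda_k/P_k=y/R_k+d_k$ lies in
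$[-\frac12,1-\frac1{2M}]$, and $M\le N$.
\end{proof}

We next bound all the rescaled tails of \eqref{eq:product} from below by a single
function. With $K$ as in Lemma \ref{lem:W}, let
\[
 G_k(x)=\prod_{r>k}W_{\omega_r}\Big(\frac{x}{R_{k+1}\cdots R_r}\Big),
 \qquad
 H(x)=\prod_{j=1}^m\prod_{q=1}^K W_j\Big(\frac xq\Big).
\]

\begin{lemma}\label{lem:tail}
Let $|x|\le1$ and $k\ge0$. Then $G_k(x)\ge H(x)/2$. If $|R_{k+1}|>K$, then
$G_k(x)\ge1/2$.
\end{lemma}

\begin{proof}
The factors of $G_k(x)$ have the form $W_j(x/q)$, where the integers
$q=|R_{k+1}\cdots R_r|$ increase strictly with $r$. By Lemma \ref{lem:W}(ii) and
the inequality $\prod(1-a_r)\ge1-\sum a_r$ for $a_r\in[0,1]$, the factors with
$q>K$ have product at least $1-\frac K2\sum_{q>K}q^{-2}\ge\frac12$. The others are
distinct factors of $H(x)$, so their product is at least $H(x)$. If $|R_{k+1}|>K$,
there are no others.
\end{proof}

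\subsection{The random walk}
Fix $\xi\in\R$. To each $d\in\Sigma$ attach the path
$X_k=X_k(d)=(\xi+\lambda_k)/P_k$, that is,
\begin{equation}\label{eq:walk}
 X_0=\xi,\qquad X_k=\frac{X_{k-1}}{R_k}+d_k .
\end{equation}
Choose the digits successively, giving $d_k$ the probability $W_{\omega_k}(X_k)$.
These probabilities add up to $1$ at each step by Lemma \ref{lem:W}(iii). So there
is a Borel probability measure $\PP$ on $\Sigma$ with
\begin{equation}\label{eq:P}
 \PP([d]_k)=\prod_{r=1}^kW_{\omega_r}(X_r),
 \qquad\text{and hence}\qquad
 \PP(\{d\})=\prod_{r=1}^\infty W_{\omega_r}(X_r).
\end{equation}
Define
\[
 E=\big\{d\in\Sigma:\ G_k(X_k)\to0\text{ as }k\to\infty\big\}.
\]

\begin{proposition}\label{prop:walk}
If $\PP(E)=0$, then $Q(\xi)=\sum_{\lambda\in\Lambda}|\wh\mu(\xi+\lambda)|^2=1$.
\end{proposition}

\begin{proof}
Let $A$ be the countable set of $d\in\Sigma$ with only finitely many nonzero
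digits. By Lemma \ref{lem:digits}(ii), $d\mapsto\lambda=\sum_kP_kd_k$ is a
bijection from $A$ onto $\Lambda$. By Lemma \ref{lem:digits}(i),
$(\xi+\lambda)/P_k\equiv X_k\pmod 1$ for every $k$. Comparing \eqref{eq:product}
with \eqref{eq:P}, we get $|\wh\mu(\xi+\lambda)|^2=\PP(\{d\})$. Therefore
$Q(\xi)=\PP(A)$.

For any $d\in\Sigma$, the set $A\cap[d]_k$ contains the point
$(d_1,\dots,d_k,0,0,\dots)$. Computing the mass of this point from
\eqref{eq:walk} and \eqref{eq:P}, we find
\[
 \PP(A\cap[d]_k)\ge\PP([d]_k)\,G_k(X_k).
\]
By Theorem \ref{thm:Levy}, almost every $d\notin A$ thus belongs to $E$. So
$\PP(E)=0$ implies $\PP(A)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the notation of Section \ref{sec:walk}. Put $a=1-\frac1{4N}$ and
\[
 F=\{x\in[-a,a]:H(x)=0\}.
\]
The function $H$ is real analytic, $H(0)=1$, and $a<1$. Hence \emph{$F$ is finite
and contains no integer}. The next statement still requires no gcd condition.

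\begin{proposition}\label{prop:countable}
For each $d\in E$ there are points $z_k\in F$ and an index $p\ge1$ such that
$X_k-z_k\to0$ and
\begin{equation}\label{eq:exact}
 z_k=\frac{z_{k-1}}{R_k}+d_k\qquad\text{for all }k>p.
\end{equation}
Moreover, $E$ is countable.
\end{proposition}

\begin{proof}
Let $d\in E$. Since $\xi/P_k\to0$, Lemma \ref{lem:digits}(iii) gives $|X_k|\le a$
for large $k$. As $G_k(X_k)\to0$, Lemma \ref{lem:tail} shows that $H(X_k)\to0$ and
that the sequence $\{R_k\}$ is bounded. Every limit point of the bounded sequence
$\{X_k\}$ therefore lies in $F$, and we may choose $z_k\in F$ with $X_k-z_k\to0$.
By \eqref{eq:walk},
\[
 z_k-\frac{z_{k-1}}{R_k}-d_k\longrightarrow0.
\]
This sequence takes only finitely many values, so it is eventually zero. This
proves \eqref{eq:exact}.

Make such a choice for each $d\in E$, and sort the elements of $E$ into countably
many classes according to the data $(p,z_p,d_1,\dots,d_p)$. By \eqref{eq:exact},
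\begin{equation}\label{eq:telescoped}
 P_kz_k-P_pz_p=\lambda_k-\lambda_p\qquad(k\ge p).
\end{equation}
Within one class, the point $z_k\in F$ thus determines $\lambda_k$, and hence
$d_1,\dots,d_k$ by Lemma \ref{lem:digits}(ii). So the members of a class have at
most $\#F$ different initial words of each length $k\ge p$. It follows that each
class has at most $\#F$ members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\xi\in\R$ and let $d\in E$. Since $\gcd(B_j-B_j)=1$ and $F\cap\Z=\emptyset$,
Lemma \ref{lem:W}(i) gives $W_j<1$ on $F$ for every $j$. By Proposition
\ref{prop:countable},
\[
 \limsup_{k\to\infty}W_{\omega_k}(X_k)\le\max_{1\le j\le m}\ \max_{z\in F}W_j(z)<1,
\]
so $\PP(\{d\})=0$ by \eqref{eq:P}. As $E$ is countable, $\PP(E)=0$. Proposition
\ref{prop:walk} gives $Q(\xi)=1$, and Theorem \ref{thm:JP} shows that $\Lambda$ is
a spectrum of $\mu$.
\end{proof}

We finish with the two supplements.

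\begin{proof}[Proof of Theorem \ref{thm:weak}]
As above, it is enough to show that $\PP(\{d\})=0$ for each $d\in E$. Suppose that
$\PP(\{d\})>0$, and take $z_k$ and $p$ from Proposition \ref{prop:countable}. By
\eqref{eq:P}, $W_{\omega_k}(X_k)\to1$, so $W_{\omega_k}(z_k)\to1$. The latter
sequence takes finitely many values. After increasing $p$, we therefore have
$W_{\omega_k}(z_k)=1$, that is, $(B_{\omega_k}-B_{\omega_k})z_k\subseteq\Z$, for
all $k\ge p$. By \eqref{eq:telescoped} and Lemma \ref{lem:digits}(i),
$z_p\equiv(P_k/P_p)z_k\pmod1$. Hence $(B_{\omega_k}-B_{\omega_k})z_p\subseteq\Z$
for all $k\ge p$. The hypothesis now forces $z_p\in\Z$, contrary to $z_p\in F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:recurrent}]
Discard the triples whose symbols do not occur in $\omega$. Let
$g=\gcd\big(\bigcup_j(B_j-B_j)\big)$ and pick $b_j\in B_j$. Then the
$(N_j,(B_j-b_j)/g,gL_j)$ are Hadamard triples to which Theorem \ref{thm:weak}
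applies. The measure $\mu_{\omega,\{n_k\}}$ is the image of their random
convolution under a map $x\mapsto gx+c$, and such maps preserve spectrality.
\end{proof}

\begin{remark}
The non-spectral measure of \cite[Example 1.5]{LMW1} shows how the last step can
fail without any gcd condition. There $N_1=N_2=2$, $B_1=L_1=L_2=\{0,1\}$,
$B_2=\{0,3\}$, $\omega=1222\cdots$ and $n_k\equiv1$. For $\xi=\frac13$, the digits
$d=(\frac12,\frac12,\dots)$ give $X_k=\frac13$ for all $k$. This single
non-terminating path has probability $W_1(\frac13)=\frac14$.
\end{remark}

\end{document}
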